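\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\ve{\varepsilon}
\def\osc{{\rm osc}}
\def\TV{{\rm TV}}
\def\toS{\stackrel{*}{\longrightarrow}_{\mathcal{D}}}
\def\pf{\noindent{\bf Proof:} }

\begin{document}

\title{Functional Convergence of Linear Sequences\\ with Dependent Innovations:\\ Sharp Conditions in the $S$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan, Jakubowski and Louhichi proved that the partial sums of a linear sequence $X_i=\sum_j c_j\xi_{i-j}$ converge in the $S$-topology to a linear fractional $\alpha$-stable motion, for $1<\alpha\le2$ and $H\ge1/\alpha$. They assumed that the innovations are i.i.d.\ and that the filter is a difference of two regular non-negative filters. We remove both assumptions, and obtain convergence in $L^r[0,1]$ for all $0<H<1$. When $H=1/\alpha$, dependence creates an obstruction which is governed by the conjugate exponent $\alpha/(\alpha-1)$. Suppose that $c_j=O(1/|j|)$ and that $\sum c_j$ converges, and let $N_\eta$ count the $\eta$-oscillations of its partial sums. For $\alpha<2$, the limit theorem passes through the filter for all stationary innovations obeying two moment bounds if and only if $\int_0^1N_\eta^{1-1/\alpha}d\eta<\infty$. For martingale differences and $\alpha\le2$, we find the critical exponent in terms of the lacunary oscillations of the causal half of the filter. In particular, the rate $\sum_{j>n}c_j=O((\log n)^{-\gamma})$ is sufficient exactly when $\gamma>1-1/\alpha$.
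\end{abstract}

\noindent{\em MSC 2020 subject classification:} Primary 60F17; secondary 60G52, 60G42

\section{Introduction}

Let $(\xi_j)_{j\in\bZ}$ be a strictly stationary sequence whose partial sums, divided by constants $a_n$, converge to an $\alpha$-stable L\'evy motion $Z$. A classical problem is to decide when a functional limit theorem holds for the partial sums $S_n=X_1+\dots+X_n$ of
\begin{equation}\label{lin}
X_i=\sum_{j\in\bZ}c_j\xi_{i-j},\qquad i\in\bZ.
\end{equation}
For i.i.d.\ innovations, Astrauskas \cite{As} and Kasahara and Maejima \cite{KM} identified the finite-dimensional limit as a linear fractional stable motion (LFSM) of index $H$. When $H=1/\alpha$ this limit is a multiple of $Z$, and Avram and Taqqu \cite{AT} showed that the convergence may fail in all of Skorokhod's topologies.

Balan, Jakubowski and Louhichi \cite{BJL} overcame this difficulty by means of the $S$-topology of \cite{J}. Their main result, \cite[Theorem 3.9]{BJL}, gives the $S$-convergence of $S_{[n\cdot]}/(d_na_n)$ for $1<\alpha\le2$ and $1/\alpha\le H<1$, where $d_n$ is regularly varying of index $H-1/\alpha$. The innovations are i.i.d., and $c_j=c_j'-c_j''$, where $c'$ and $c''$ are non-negative, are $O(d_{|j|}/|j|)$, and have one-sided partial sums which converge after division by $d_n$. Both hypotheses are needed in their proof, which uses the criterion of \cite{LR} for associated sequences. For $d_n=1$ the decomposition forces $\sum|c_j|<\infty$.

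The later functional results for i.i.d.\ innovations in \cite{BJL2} ($S$-topology) and \cite{BK} ($M_2$-topology) concern absolutely summable filters. So do the results for dependent innovations in \cite{PU,TK,Kr}. More is known when the variance is finite. Dedecker, Merlev\`ede and Peligrad \cite{DMP}, extending \cite{DMV}, treat martingale differences and more general innovations. They settle the case $H>1/2$. For $H=1/2$ they require a moment of order greater than $2$, or a bound on $\sum_{|j|\le n}|c_j|$, or square summability of the tails of $\sum c_j$. Some restriction is needed there, even for i.i.d.\ innovations \cite{WW}.

In this article we keep the bound $c_j=O(d_{|j|}/|j|)$, drop the independence and the decomposition, and ask what the filter must then satisfy. We consider two classes of innovations. The larger one is defined by two moment bounds, one for weighted sums and one for the oscillations of the partial sums. The smaller one consists of martingale differences, with a condition on the marginal law and no mixing assumption. Both contain the innovations of \cite[Theorem 3.9]{BJL}.

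Theorem \ref{allH} shows, by standard moment arguments, that nothing more is needed when $H>1/\alpha$. It also gives convergence in $L^r[0,1]$ for $H<1/\alpha$, a range left aside in \cite{BJL}. Our principal results concern $H=1/\alpha$. Theorems \ref{general} and \ref{mart} give sufficient conditions, which allow slowly varying factors in $a_n$ and $d_n$. Together with Theorem \ref{allH}, each of them contains \cite[Theorem 3.9]{BJL}. Theorem \ref{main} shows that these conditions are sharp when $a_n=n^{1/\alpha}$ and $d_n=1$. Let $C$ be the sequence of partial sums of the filter. For the larger class and $\alpha<2$, the condition
$$\int_0^1N_\eta(C)^{1-1/\alpha}\,d\eta<\infty$$
is necessary and sufficient, where $N_\eta$ is the number of $\eta$-oscillations. For martingale differences, it is enough to count oscillations at positive lags which are separated by a factor $2$. If their number grows like $\eta^{-q}$, the limit theorem holds for $q<\alpha/(\alpha-1)$, and fails for some innovations when $q>\alpha/(\alpha-1)$. This includes the case of finite variance. At the critical exponent we solve the martingale problem for a natural family of filters (Example \ref{tents}), but not for every filter; see Remark \ref{critical}.

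The sufficient conditions rest on two inequalities for convolutions. The first is a form of Young's inequality \cite{Y}, written with the modulus of variation of \cite{Ch}. The second is a maximal inequality for martingales. We prove it by chaining over predictable sequences, an idea taken from the theory of sequential covers \cite{RST}; the new step is the construction of small covers for the translates of a kernel. In our martingale counterexamples, the position of each shock depends on the signs of the previous ones. This device goes back to Garling's example on decoupling in $c_0$ \cite{G}. A related failure of maximal inequalities, for convolutions with semigroups, is established in \cite{VW}.

Section \ref{sec2} recalls what we need about the $S$-topology and proves the two inequalities. Section \ref{sec3} contains the limit theorems, and Section \ref{sec4} the constructions which prove their sharpness. Two technical lemmas are given in the Appendix. The letter $K$ denotes a constant which may change from line to line.

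\section{The $S$-topology and Convolutions}\label{sec2}

Let $x$ be a real function on an interval $I$ of $\bR$ or $\bZ$, and consider systems of pairs $k_1<l_1\le k_2<l_2\le\dots\le k_N<l_N$ in $I$.
\begin{itemize}
\item The {\em number of $\eta$-oscillations} $N_\eta(x;I)$ is the largest $N$ for which one can have $|x(l_i)-x(k_i)|>\eta$ for all $i$.
\item For an interval $I$ of positive integers, the {\em number of lacunary $\eta$-oscillations} $L_\eta(x;I)$ is defined in the same way, under the additional constraint $2l_i\le k_{i+1}$.
\item The {\em modulus of variation} $v_k(x;I)$ is the supremum of $\sum_i|x(l_i)-x(k_i)|$ over systems of at most $k$ pairs, with $v_0=0$.
\end{itemize}
We omit $I$ when it is the whole domain, and write $L_\eta(x)=L_\eta(x;[1,\infty))$. We set $\osc(x)=v_1(x)$ and $\TV(x)=\sup_kv_k(x)$.

As in \cite{BJL}, $\toS$ denotes convergence in distribution in $(\bD[0,1],S)$ in the strong sense of almost sure representations along subsequences. It implies weak convergence. We use it only through the following result.

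\begin{proposition}[Proposition 3.1 and Theorems 3.4, 3.5 of \cite{J}]\label{crit}
A sequence $(Y_n)$ of random elements in $\bD[0,1]$ is uniformly $S$-tight if and only if $(\|Y_n\|_\infty)_n$ and, for each $\eta>0$, $(N_\eta(Y_n))_n$ are bounded in probability. This property is necessary for $Y_n\toS Y$. It is sufficient if the finite-dimensional distributions of $Y_n$ converge to those of the c\`adl\`ag process $Y$.
\end{proposition}

We call such a sequence simply $S$-tight.

\begin{lemma}\label{tight}
(i) The sum of two $S$-tight sequences is $S$-tight.\\
(ii) If for each $\ve>0$ there is an $S$-tight sequence $(Y_n')$ such that $\limsup_nP(\|Y_n-Y_n'\|_\infty>\ve)\le\ve$, then $(Y_n)$ is $S$-tight.\\
(iii) If $Y_n(0)=0$ and $Ev_k(Y_n)\le Kk^\theta$ for all $n,k$, where $\theta<1$, then $(Y_n)$ is $S$-tight.
\end{lemma}

\pf We apply Proposition \ref{crit}. For (i), use $N_\eta(x+y)\le N_{\eta/2}(x)+N_{\eta/2}(y)$. For (ii), use $N_\eta(x)\le N_{\eta-2\ve}(y)$ when $\|x-y\|_\infty\le\ve<\eta/2$. For (iii), note that $\|Y_n\|_\infty\le v_1(Y_n)$, and that $N_\eta(Y_n)\ge k$ implies $v_k(Y_n)>k\eta$. $\Box$

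\vspace{3mm}

For $G:\bZ\to\bR$ and numbers $(\zeta_j)_{j\in J}$ indexed by a finite interval $J$, put
$$(G*\zeta)(t)=\sum_{j\in J}G(t-j)\zeta_j,\qquad t\in\bZ.$$

\begin{lemma}\label{young}
Suppose that $G$ has finitely many jumps, and let $x(t)=\sum_{j\in J,\,j\le t}\zeta_j$.\\
(i) For all $k$, $v_k(G*\zeta)\le\TV(G)\,v_k(x)$.\\
(ii) For each $\delta>0$ there is a function $G^\delta$, depending only on $G$ and $\delta$, such that $\TV(G^\delta)\le N_\delta(G)\,\osc(G)$ and
$$\|(G-G^\delta)*\zeta\|_\infty\le12\int_0^\delta v_{N_\eta(G)}(x)\,d\eta.$$
\end{lemma}

\pf Up to an additive constant, $G*\zeta$ equals $\sum_i(G(i)-G(i-1))\,x(\cdot-i)$. This gives (i).

Define $G^\eta$ from left to right. It starts from the value $G(-\infty)$, and it is reset to the current value of $G$ whenever the two differ by more than $\eta$. Then $|G-G^\eta|\le\eta$ and $G^\eta$ has at most $N_\eta(G)$ jumps, each of size at most $\osc(G)$.

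Let $\delta_r=2^{-r}\delta$. The function $G^{\delta_r}-G^{\delta_{r-1}}$ is bounded by $3\delta_r$, and is non-zero on at most $2N_{\delta_r}(G)$ intervals of constancy. Its convolution with $\zeta$ is therefore bounded by
$$6\delta_r\,v_{N_{\delta_r}(G)}(x)\le12\int_{\delta_{r+1}}^{\delta_r}v_{N_\eta(G)}(x)\,d\eta.$$
Summing over $r\ge1$ proves (ii). $\Box$

\vspace{3mm}

For martingale differences, a much weaker control of the oscillations suffices. Given $B\ge1$ and $q\ge1$, we consider kernels such that
\begin{equation}\label{kernel}
|G(k)-G(k-1)|\le\frac{B}{1+|k|}\quad(k\in\bZ),\qquad L_\eta(G)\le B\eta^{-q}\quad(0<\eta\le1).
\end{equation}
The second condition does not involve the negative half-line.

\begin{theorem}\label{maximal}
Let $1<p\le2$ and $1\le q<p/(p-1)$. Suppose that $G$ satisfies (\ref{kernel}) and $\|G\|_\infty\le\delta\le1$. Let $(\zeta_j,\cF_j)_{1\le j\le n}$ be martingale differences in $L^p$, and set
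$$w_j=|\zeta_j|^p+E(|\zeta_j|^p\,|\,\cF_{j-1}),\qquad V=\sum_{j=1}^nw_j.$$
There are constants $K,\theta>0$, depending only on $p,q,B$, such that
$$E\big[\|G*\zeta\|_\infty1_{\{V\le y^p\}}\big]\le K\delta^\theta y\qquad\mbox{for all }y>0.$$
\end{theorem}

\pf By homogeneity, take $y=1$. For all real $x$,
$$e^{x-|x|^p}\le1+x+|x|^p.$$
Indeed, $e^x\le1+x+x^2$ if $|x|\le1$, while for $|x|>1$ the number $1$ lies between the two sides. Hence, as in \cite{BT} for $p=2$, successive conditioning gives
\begin{equation}\label{exp}
E\exp\Big(\lambda\sum_jz_j\zeta_j-\lambda^p\sum_j|z_j|^pw_j\Big)\le1
\end{equation}
for every bounded predictable sequence $z$ and every $\lambda>0$.

Let $\ve_r=2^{-r}\delta$. Put $\cU_0=\{0\}$, and for $r\ge1$ let $\cU_r$ be the family of predictable sequences given by Lemma \ref{cover} with $\ve=\ve_r$. At each point of $\{V\le1\}$ and for each $t$, there are $u^r\in\cU_r$ such that
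\begin{equation}\label{approx}
\sum_j|u^r_j-G(t-j)|^pw_j\le K\ve_r^p,\qquad r\ge0.
\end{equation}
Since $w_j\ge|\zeta_j|^p$, it follows that $(G*\zeta)(t)=\sum_{r\ge1}\sum_j(u_j^r-u_j^{r-1})\zeta_j$.

Let $\mathcal Z_r$ be the set of all $\pm(u-u')$ with $u\in\cU_r$ and $u'\in\cU_{r-1}$. By Lemma \ref{cover}, $\log(1+|\mathcal Z_r|)\le h_r:=K\ve_r^{-q}\log(2/\ve_r)$. Set $\lambda_r=h_r^{1/p}/\ve_r$ and
$$M_r=\log\Big\{1+\sum_{z\in\mathcal Z_r}\exp\Big(\lambda_r\sum_jz_j\zeta_j-\lambda_r^p\sum_j|z_j|^pw_j\Big)\Big\}.$$
Then $M_r\ge0$, and $EM_r\le h_r$ by (\ref{exp}) and Jensen's inequality. On $\{V\le1\}$, relation (\ref{approx}) yields the following bound, which is uniform in $t$:
$$\Big|\sum_j(u_j^r-u_j^{r-1})\zeta_j\Big|\le\frac{M_r}{\lambda_r}+K\lambda_r^{p-1}\ve_r^p.$$
The right-hand side has expectation at most $K\ve_rh_r^{1-1/p}$. The sum over $r$ is at most $K\delta^\theta$ for any $0<\theta<1-q(1-1/p)$. $\Box$

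\section{The Results}\label{sec3}

Fix $\alpha\in(1,2]$ and put $\alpha'=\alpha/(\alpha-1)$. Let $(a_n)$ be positive, non-decreasing and regularly varying of index $1/\alpha$, and write $a_x=a_{\lceil x\rceil}$ for real $x>0$. The sequence $(\xi_j)_{j\in\bZ}$ is always strictly stationary, and $T_n=\xi_1+\dots+\xi_n$. We use the following hypotheses.
\begin{itemize}
\item[(Z)] The finite-dimensional distributions of $\{T_{[nt]}/a_n\}_{t\ge0}$ converge to those of a strictly $\alpha$-stable L\'evy motion $Z$ (a Brownian motion if $\alpha=2$).
\item[(I1)] For each $p\in[1,\alpha)$ there is $K_p$ such that $\|\sum_{j=1}^nu_j\xi_j\|_p\le K_p\,a_n\max_j|u_j|$ for all $n$ and all real numbers $u_j$.
\item[(I2)] $Ev_k(T;[0,n])\le Kk\,a_{n/k}$ for all $n,k\ge1$.
\item[(M)] $(\xi_j)$ is a martingale difference sequence and $\sup_nnE\min(1,\xi_0^2/a_n^2)<\infty$.
\end{itemize}
Condition (I2) says that the best choice of $k$ disjoint increments gives no larger order of magnitude than $k$ increments of equal length. By Lemma \ref{moments}, (M) implies (I1) and (I2). The moment bound in (M) holds whenever the law of $\xi_0$ is in the domain of attraction of an $\alpha$-stable law, with norming constants $a_n$. Thus (Z) and (M) hold for the innovations of \cite[Theorem 3.9]{BJL}. They also hold for all ergodic square integrable martingale differences \cite[Theorem 23.1]{Bi}.

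Let $0<H<1$, and let $(d_n)$ be positive and regularly varying of index $H-1/\alpha$. Our hypothesis on the filter is of the type used in \cite{KM}:
\begin{itemize}
\item[(F)] $c_k=C_k-C_{k-1}=O(d_{|k|}/|k|)$, where $C_n/d_n\to a$ and $C_{-n}/d_n\to b$ as $n\to\infty$, for some $a,b\in\bR$.
\end{itemize}
Put $\varphi(x)=(a1_{\{x>0\}}+b1_{\{x<0\}})|x|^{H-1/\alpha}$ and $f(t,u)=\varphi(t-u)-\varphi(-u)$. With $Z$ extended to $\bR$, define
$$\gamma_n=d_na_n,\qquad Y_n(t)=\frac{S_{[nt]}}{\gamma_n},\qquad\Lambda(t)=\int_\bR f(t,u)\,dZ(u).$$
Then $\Lambda$ is the LFSM $\Lambda_{\alpha,H,a,b}$ of \cite{BJL}, and $\Lambda=(a-b)Z$ if $H=1/\alpha$.

We use Potter's bounds \cite[Theorem 1.5.6]{BGT} freely. They show in particular that a positive regularly varying sequence $(x_n)$ satisfies $\sum_{2^r\le n}x_{2^r}\le Kx_n$ if its index is positive, and $\sum_{r\ge0}x_{2^rn}\le Kx_n$ if its index is negative.

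\begin{theorem}\label{allH}
Assume (Z), (I1) and (F). Then the series (\ref{lin}) converges in $L^p$ for $p<\alpha$, and the finite-dimensional distributions of $Y_n$ converge to those of $\Lambda$. Moreover:\\
(i) $Y_n$ converges in distribution to $\Lambda$ in $L^r[0,1]$ for every $r\in[1,\infty)$ such that $1/r>1/\alpha-H$;\\
(ii) if $H>1/\alpha$, the convergence holds in the uniform topology, and $Y_n\toS\Lambda$.
\end{theorem}

\pf {\em Step 1: moments.} Let $1\le p<\alpha$. Applying (I1) on dyadic blocks, we obtain for all $k\in\bZ$
\begin{align}
\Big\|\sum_{|j|\le n}u_j\xi_{k-j}\Big\|_p&\le K\gamma_n&&\mbox{if }|u_j|\le d_{|j|\vee1},\label{near}\\
\Big\|\sum_{|j|\ge n}u_j\xi_{k-j}\Big\|_p&\le K\gamma_n/n&&\mbox{if }|u_j|\le d_{|j|}/|j|.\label{far}
\end{align}
Since $\gamma_n/n\to0$, the series (\ref{lin}) converges in $L^p$, and
\begin{equation}\label{repr}
S_k=\sum_j(C_{k-j}-C_{-j})\xi_j.
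\end{equation}
For $|j|>2k$ the coefficient is at most $Kk\,d_{|j|}/|j|$ in absolute value, and we use (\ref{far}). For $|j|\le2k$ we apply (\ref{near}) to $C_{k-j}$ and $C_{-j}$ separately. Thus $\|S_k\|_p\le K\gamma_k$. Consequently, for $0<h<H$,
\begin{equation}\label{incr}
\|S_k\|_p/\gamma_n\le K(k/n)^h,\qquad1\le k\le n.
\end{equation}

{\em Step 2: finite-dimensional convergence.} Fix $t\in(0,1]$ and $\ve<t/2$, and let $D_\ve=\{u:\ve\le|u|\le1/\ve,\ |u-t|\ge\ve\}$. By (\ref{near}), (\ref{far}) and (I1), the terms of (\ref{repr}) with $j/n\notin D_\ve$ contribute to $Y_n(t)$ a variable whose $L^1$-norm is eventually at most $K(\ve^H+\ve^{1/\alpha}+\ve^{1-H})$. Here $K$ may depend on $t$. Uniformly for $j/n\in D_\ve$,
$$(C_{[nt]-j}-C_{-j})/d_n-f(t,j/n)\to0.$$
Choose a step function $f_\ve$ which vanishes outside $D_\ve$ and is within $\ve^2$ of $f(t,\cdot)$ on $D_\ve$. Using (I1) again,
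$$\lim_{\ve\to0}\limsup_{n\to\infty}E\Big|Y_n(t)-a_n^{-1}\sum_jf_\ve(j/n)\xi_j\Big|=0.$$
By (Z) and stationarity, $a_n^{-1}\sum_jf_\ve(j/n)\xi_j$ converges in law to $\int f_\ve\,dZ$, jointly for finitely many $t$. Since $f_\ve\to f(t,\cdot)$ in $L^\alpha(\bR)$, the claim follows from \cite[Theorem 4.2]{Bi}.

{\em Step 3: tightness.} If $H>1/\alpha$, take $hp>1$ in (\ref{incr}). Kolmogorov's criterion shows that the polygonal versions of $Y_n$ are tight in $C[0,1]$. Their uniform distance to $Y_n$ then tends to $0$ in probability. Together with Proposition \ref{crit}, this gives (ii).

For (i), choose $1\le p<\alpha$ and $0<s<h<H\wedge(1/\alpha)$ such that $1/r>1/p-s$. We have
$$E\int_0^{1-x}|Y_n(t+x)-Y_n(t)|^pdt\le Kx^{hp},\qquad0<x<1.$$
For $x\ge1/n$ this follows directly from (\ref{incr}). For $x<1/n$ the left-hand side is at most $Knx\,n^{-hp}\le Kx^{hp}$, because $hp<1$. Hence $(Y_n)$ is bounded in probability in the Sobolev space $W^{s,p}(0,1)$, which is compactly embedded in $L^r[0,1]$ \cite[Corollary 7.2]{DPV}.

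It remains to identify the limit. By (\ref{incr}), the expected $L^1[0,1]$-distance between $Y_n$ and $Y_n([m\cdot]/m)$ is at most $Km^{-h}$ for $n\ge m$. By Fatou's lemma, the same holds for a measurable version of $\Lambda$. Step 2 therefore gives convergence in $L^1[0,1]$, and (i) follows. $\Box$

\begin{remark}
{\rm The range of $r$ is optimal for $\alpha<2$ and $\Lambda\not\equiv0$. If $1/r\le1/\alpha-H$, then $f(\cdot,u)\notin L^r[0,1]$ for $0<u<1$, so $\Lambda$ is not a random element of $L^r[0,1]$ by \cite[Theorem 11.3.2]{ST}.}
\end{remark}

From now on, {\em $H=1/\alpha$ and $(d_n)$ is non-decreasing}. Let $I_n^+=[0,n]$ and $I_n^-=[-n,0]$, and put $\psi_n(k)=k\,a_{n/k}/a_n$, with $\psi_n(0)=0$. For $0<\theta_1<1/\alpha'<\theta_2<1$, Potter's bounds give
\begin{equation}\label{psi}
K^{-1}k^{\theta_1}\le\psi_n(k)\le Kk^{\theta_2},\qquad0\le k\le n.
\end{equation}
We consider the following conditions on the filter:
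\begin{itemize}
\item[(V$^\pm$)] $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^\delta\psi_n\big(N_{\eta d_n}(C;I_n^\pm)\big)\,d\eta=0$;
\item[(L)] for some $q<\alpha'$, $L_{\eta d_n}(C;[1,n])\le K\eta^{-q}$ for all $n\ge1$ and $0<\eta\le1$.
\end{itemize}

\begin{remark}
{\rm By (\ref{psi}), all three conditions hold if $N_{\eta d_n}(C;[-n,n])\le K\eta^{-q}$ for some $q<\alpha'$; note that $\alpha'\ge2$. The hypotheses of \cite[Theorem 3.9]{BJL} give this bound with $q=1$, since they imply $\sum_{|j|\le n}|c_j|=O(d_n)$. They also imply (F), with $C_{-1}=0$, and they make $d_n$ equivalent to a non-decreasing sequence. (The term $c_0$ must be counted in only one of the two sums defining $a$ and $b$ in \cite{BJL}. This matters only for bounded $d_n$.)}
\end{remark}

\begin{theorem}\label{general}
Assume (Z), (I1), (I2) and (F). If (V$^+$) and (V$^-$) hold, then $Y_n\toS(a-b)Z$.
\end{theorem}

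\pf By Theorem \ref{allH}, only $S$-tightness has to be proved.

{\em Step 1: truncation of the filter.} Fix an integer $m\ge1$ and write $\bar n=mn$. With convolutions taken over $J=[-2\bar n,2\bar n]$, define
$$W_n[G](t)=\frac{(G*\xi)([nt])-(G*\xi)(0)}{a_{\bar n}},\qquad t\in[0,1],$$
$$G_n^+(k)=\frac{C_{(k\vee0)\wedge\bar n}}{d_{\bar n}},\qquad G_n^-(k)=\frac{C_{(k\wedge0)\vee(-\bar n)}}{d_{\bar n}}.$$
Then
$$Y_n(t)=\frac{\gamma_{\bar n}}{\gamma_n}\big(W_n[G_n^+](t)+W_n[G_n^-](t)\big)+\frac1{\gamma_n}\sum_{i=1}^{[nt]}\ \sum_{k\notin(-\bar n,\bar n]}c_k\xi_{i-k}.$$
By (\ref{far}), the expected uniform norm of the last term is at most $K\gamma_{\bar n}/(m\gamma_n)$. This tends to $Km^{H-1}$, with $K$ independent of $m$. By Lemma \ref{tight}, it suffices to show that $(W_n[G_n^+])$ and $(W_n[G_n^-])$ are $S$-tight for each fixed $m$.

{\em Step 2: kernels of bounded variation.} We claim that $(W_n[G_n])$ is $S$-tight whenever $\sup_n\TV(G_n)<\infty$. Let $x$ be the partial sum function of $(\xi_j)_{j\in J}$. Covering $J$ by five intervals of length $\bar n$, we get from (I2)
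\begin{equation}\label{vk}
Ev_k(x)\le Ka_{\bar n}\psi_{\bar n}(k).
\end{equation}
Lemma \ref{young}(i) and (\ref{psi}) give $Ev_k(W_n[G_n])\le Kk^{\theta_2}$ for $k\le\bar n$. This extends to all $k$, since $W_n[G_n]$ has at most $n$ jumps. Lemma \ref{tight}(iii) proves the claim.

{\em Step 3: use of (V$^\pm$).} Let $G_n$ be $G_n^+$ or $G_n^-$, so that $N_\eta(G_n)=N_{\eta d_{\bar n}}(C;I_{\bar n}^\pm)$. By Lemma \ref{young}(ii) and (\ref{vk}),
$$E\|W_n[G_n]-W_n[G_n^\delta]\|_\infty\le K\int_0^\delta\psi_{\bar n}(N_\eta(G_n))\,d\eta.$$
The upper limit of this integral in $n$ tends to $0$ with $\delta$. By (\ref{psi}), the integral is at least $K^{-1}\delta N_\delta(G_n)^{\theta_1}$. Hence $N_\delta(G_n)$ is bounded in $n$ for each small $\delta$. Moreover $\osc(G_n)\le K$, by (F) and the monotonicity of $(d_n)$. Thus $\sup_n\TV(G_n^\delta)<\infty$, and we conclude by Step 2 and Lemma \ref{tight}(ii). $\Box$

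\vspace{3mm}

For martingale differences, (V$^-$) can be omitted and (V$^+$) can be replaced by (L).

\begin{theorem}\label{mart}
Assume (Z), (M) and (F). If (L) or (V$^+$) holds, then $Y_n\toS(a-b)Z$.
\end{theorem}

\pf By Lemma \ref{moments}, the three steps of the previous proof are available. It remains to show that $(W_n[G_n^-])$ is always $S$-tight, and that $(W_n[G_n^+])$ is $S$-tight under (L).

Let $\tilde d$ be the linear interpolation of $d$ between the powers of $2$. It is non-decreasing, $\tilde d_k\sim d_k$, and $\tilde d_{k+1}-\tilde d_k=O(d_k/k)$. For $k\ge1$ put $\rho_k=C_k-a\tilde d_k$ and $\rho_{-k}=C_{-k}-b\tilde d_k$. For $1\le\ell\le\bar n$ define
$$R_n^+(k)=\frac{\rho_{(k\vee\ell)\wedge\bar n}}{d_{\bar n}},\qquad R_n^-(k)=\frac{\rho_{(k\wedge(-\ell))\vee(-\bar n)}}{d_{\bar n}}.$$
For fixed $\ell$, $\TV(G_n^\pm-R_n^\pm)$ is bounded in $n$. By Step 2 above and Lemma \ref{tight}(ii), it is enough to prove that
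\begin{equation}\label{small}
\lim_{\ell\to\infty}\limsup_{n\to\infty}P(\|R_n^\pm*\xi\|_\infty>2\ve a_{\bar n})=0\qquad\mbox{for all }\ve>0.
\end{equation}

We have $\|R_n^\pm\|_\infty\le\delta_\ell:=\sup_{|k|\ge\ell}|\rho_k|/d_{|k|}$, and $\delta_\ell\to0$. Also, $L_\eta(R_n^-)=0$ and
$$L_\eta(R_n^+)\le L_{\eta d_{\bar n}/2}(C;[1,\bar n])+K/\eta.$$
Hence $R_n^-$, and under (L) also $R_n^+$, satisfy (\ref{kernel}) with some $q\in[1,\alpha')$ and some $B$ independent of $n$ and $\ell$. Take $p=2$ if $\alpha=2$. Otherwise take $p\in(\alpha,2]$ such that $q<p/(p-1)$.

Write $\xi=\xi'+\xi''$ as in Lemma \ref{moments}, with truncation at $a_{\bar n}$. Then
$$E\|R_n^\pm*\xi''\|_\infty\le\delta_\ell\sum_{j\in J}E|\xi_j''|\le K\delta_\ell a_{\bar n}.$$
The variable $V$ of Theorem \ref{maximal} associated with $(\xi_j')_{j\in J}$ satisfies $EV\le Ka_{\bar n}^p$. That theorem and Markov's inequality give, for large $\ell$ and every $y>0$,
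$$P(\|R_n^\pm*\xi'\|_\infty>\ve a_{\bar n})\le Ky^{-p}+K\delta_\ell^\theta y/\ve.$$
Letting $\ell\to\infty$ and then $y\to\infty$ proves (\ref{small}). $\Box$

\begin{remark}
{\rm (i) Suppose that $(\xi_{-j})_j$ is also a martingale difference sequence, as happens under independence. Then the argument for $R_n^-$ applies to $R_n^+$ in reversed time, and (F) is the only condition needed on the filter. The failures described below are therefore caused by dependence.

(ii) If $\alpha=2$ and the convergence in (Z) holds in the uniform topology, then so does the convergence in Theorems \ref{general} and \ref{mart}. Indeed, the proofs approximate $Y_n$ uniformly, in probability, by processes $W_n[G_n]$ with $\TV(G_n)$ bounded. These are combinations of shifts of the partial sum process of $\xi$, with weights bounded in $\ell^1$, so they inherit its asymptotic equicontinuity.}
\end{remark}

We now come to the main theorem, which shows that the conditions above are sharp. Let
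$$q(C)=\limsup_{\eta\to0}\frac{\log(1+L_\eta(C))}{\log(1/\eta)}.$$

\begin{theorem}\label{main}
Let $a_n=n^{1/\alpha}$. Suppose that $c_k=O(1/|k|)$ and that the series $\sum_{k\ge0}c_k$ and $\sum_{k<0}c_k$ converge. Put $C_k=\sum_{j\le k}c_j$ and $A=\sum_jc_j$, and consider the relation
\begin{equation}\label{goal}
n^{-1/\alpha}S_{[n\cdot]}\toS AZ.
\end{equation}
(i) Let $1<\alpha<2$. Then (\ref{goal}) holds for all innovations satisfying (Z), (I1) and (I2) if and only if
\begin{equation}\label{test}
\int_0^1N_\eta(C)^{1-1/\alpha}\,d\eta<\infty.
\end{equation}
(ii) Let $1<\alpha\le2$. If $q(C)<\alpha'$, then (\ref{goal}) holds for all innovations satisfying (Z) and (M). If $q(C)>\alpha'$, it fails for some such innovations.\\
(iii) Let $1<\alpha\le2$ and $\gamma>0$. The condition $\sum_{k>n}c_k=O((\log n)^{-\gamma})$ guarantees (\ref{goal}) for all innovations satisfying (Z) and (M) if and only if $\gamma>1-1/\alpha$.

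In each negative case, the innovations can be chosen ergodic, with marginal law in the normal domain of attraction of an $\alpha$-stable law and with $J_1$-convergence in (Z), in such a way that $n^{-1/\alpha}\max_{k\le n}|S_k|$ is not bounded in probability.
\end{theorem}

\pf Here (F) holds with $d_n=1$, $a=A$ and $b=0$. Since $\psi_n(k)\le2k^{1-1/\alpha}$ for $k\le n$, (\ref{test}) implies (V$^\pm$), and Theorem \ref{general} applies. If $q(C)<\alpha'$, then (L) holds and Theorem \ref{mart} applies.

Under the rate condition in (iii), every $\eta$-oscillation $(k_i,l_i)$ in $[1,\infty)$, with $\eta\le1$, satisfies $\log k_i\le K\eta^{-1/\gamma}$. In a lacunary system $k_i\ge2^{i-1}$. Thus $q(C)\le1/\gamma$, and $1/\gamma<\alpha'$ when $\gamma>1-1/\alpha$.

The negative assertions follow from Lemma \ref{embed}, combined with Proposition \ref{nec1} for (i), Proposition \ref{nec2} for (ii), and Example \ref{tents} for (iii). $\Box$

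\section{Examples and Counterexamples}\label{sec4}

We work in the setting of Theorem \ref{main}. Let $\|\cdot\|_*$ be a norm defining the weak space $L^{\alpha,\infty}$ if $\alpha<2$, and the $L^2$-norm if $\alpha=2$. A bound on $\|\xi_0\|_*$ implies the moment bound in (M).

A {\em cluster} is a random sequence $\zeta=(\zeta_j)_{j\in\bZ}$ which has the same law as $-\zeta$ and takes finitely many values, each with finite support. Its {\em response} is $\osc(C*\zeta)$. After a translation, $\zeta$ is supported in $[0,n)$ for all large $n$. For such $n$ we define the stationary sequence
$$\xi_j^{\zeta,n}=n^{1/\alpha}\sum_{s\in\bZ}\zeta^{(s)}_{j-U-sn},$$
where the $\zeta^{(s)}$ are independent copies of $\zeta$, and $U$ is independent of them and uniform on $\{0,\dots,n-1\}$. We call a family of clusters {\em obstructive} if it has the following two properties.
\begin{itemize}
\item[(a)] For each $\zeta$ in the family and all large $n$, the sequence $\xi^{\zeta,n}$ satisfies (I1), (I2) and $\|\xi_0^{\zeta,n}\|_*\le K$, with constants independent of $\zeta$ and $n$.
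\item[(b)] For each $x>0$, some member has response greater than $x$ with probability at least $1/2$.
\end{itemize}

\begin{lemma}\label{embed}
If an obstructive family exists, there is a stationary sequence $\xi$ which satisfies (Z), (I1), (I2) and has all the properties listed at the end of Theorem \ref{main}. In particular, (\ref{goal}) fails. If the clusters are martingale difference sequences, then $\xi$ satisfies (M).
\end{lemma}

\pf For $i\ge1$ choose $\zeta^i$ as in (b), with $x=4^i$. Choose distinct primes $n_i$ so large that (a) applies and $P(v_1(C*\zeta^i;[-n_i,n_i])>4^i)\ge1/2$. Let $\xi^0$ be an i.i.d.\ symmetric $\alpha$-stable sequence and let $\xi^i=\xi^{\zeta^i,n_i}$, with shift $U_i$. Take all these sequences independent, and put
$$\xi=\sum_{i\ge0}2^{-i}\xi^i.$$
By (a) and the triangle inequality, $\xi$ satisfies (I1) and (I2), and $\|\xi_0\|_*<\infty$. If $\alpha<2$, then $\xi_0-\xi_0^0$ is a limit of bounded variables in $L^{\alpha,\infty}$, so its tail is $o(x^{-\alpha})$. This proves the assertion on the marginal law. If the clusters are martingale differences, so is $\xi$, for the filtration generated by all the $U_i$ and the pasts of all the $\xi^i$.

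Given $U_1,\dots,U_h$, the sequence $(\xi^0,\dots,\xi^h)$ is finitely dependent, and is stationary under the shift by $n_1\cdots n_h$. The unit shift acts transitively on the values of $(U_1,\dots,U_h)$, since the $n_i$ are coprime. Hence $(\xi^0,\dots,\xi^h)$ is ergodic for every $h$, and so is $\xi$.

For $i\ge1$, the $k$-th partial sum of $\xi^i$ is within a constant of the position, at time $[k/n_i]$, of a random walk with bounded symmetric steps. After normalization, it converges uniformly to $0$ if $\alpha<2$, and to a possibly degenerate Brownian motion if $\alpha=2$. By (I2) with $k=1$, the terms $i>h$ contribute to $T_{[n\cdot]}/a_n$ a process with expected uniform norm at most $K2^{-h}$. Therefore (Z) holds with $J_1$-convergence.

Finally, fix $i$ and write $n=n_i$. Reverse the sign of the copy $\zeta$ of $\zeta^i$ with index $s=1$. This preserves the law of $\xi$. By (\ref{repr}), it changes $S_k$ into a variable $\tilde S_k$ such that
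$$S_k-\tilde S_k=2^{1-i}n^{1/\alpha}\{(C*\zeta)(k-U_i-n)-(C*\zeta)(-U_i-n)\}.$$
As $k$ runs over $[0,3n]$, the point $k-U_i-n$ covers $[-n,n]$. Thus $\max_{k\le3n}|S_k-\tilde S_k|>2^in^{1/\alpha}$ with probability at least $1/2$, and so
$$P\Big(\max_{k\le3n_i}|S_k|>2^{i-1}n_i^{1/\alpha}\Big)\ge\frac14.$$
By Proposition \ref{crit}, this excludes (\ref{goal}). $\Box$

\begin{proposition}\label{nec1}
If $\alpha<2$ and (\ref{test}) fails, there is an obstructive family.
\end{proposition}

\pf The integral in (\ref{test}) diverges for the restriction of $C$ to $[1,\infty)$ or to $(-\infty,-1]$. Properties (a) and (b) are preserved when both $C$ and $\zeta$ are reflected, so we may assume the former. Choose $B\ge\osc(C)$ such that $|C_k-C_{k-1}|\le B/k$ for $k\ge1$.

Let $\sigma_r=\sup\{\eta:N_\eta(C;[1,\infty))\ge2^r\}$. Then $\sum_r2^{r/\alpha'}\sigma_r=\infty$. Since $\alpha<2$, we can fix $\beta\in(1/\alpha',1/2)$. The series still diverges when restricted to $\cR=\{r:\sigma_r\ge2^{-\beta r}\}$.

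{\em Step 1: a pattern for each $r\in\cR$.} Put $\eta=\sigma_r/2$ and $\kappa=\eta/(4B)\le1/8$. Choose a system of $2^r$ pairs $(k_i,l_i)$ in $[1,\infty)$ and signs $s_i$ such that $s_i(C_{l_i}-C_{k_i})>\eta$. Let $\mu_k$ be the uniform law on the integers of $[k,(1+\kappa)k]$, and set
$$\nu_r=\sum_is_i(\mu_{l_i}-\mu_{k_i}).$$
This signed measure has total mass $0$. Writing $\hat\nu_r(\lambda)=\sum_k\nu_r(k)e^{{\rm i}k\lambda}$, we claim that
\begin{equation}\label{nu}
\begin{gathered}
\sum_kC_k\nu_r(k)\ge2^{r-2}\sigma_r,\qquad\sum_k|\nu_r(k)|\le2^{r+1},\\
\sup_x\Big|\sum_{k\le x}\nu_r(k)\Big|\le1,\qquad\|\hat\nu_r\|_\infty\le K2^{r/2}.
\end{gathered}
\end{equation}
The first bound holds because $C$ varies by at most $\eta/4$ on the support of each $\mu_k$. The second is clear. The laws $\mu_k$ increase stochastically with $k$, so the third follows by telescoping. It holds also for every subfamily of the pairs.

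For the last bound, let $0<|\lambda|\le\pi$. The pairs with $l_i\le1/|\lambda|$ form a measure on $[1,2/|\lambda|]$ with mass $0$ and partial sums bounded by $1$. By summation by parts, they contribute at most $2$ to $|\hat\nu_r(\lambda)|$. At most one pair satisfies $k_i\le1/|\lambda|<l_i$, and it contributes at most $2$. Since $\eta<B\log(l_i/k_i)$, each interval $[x,2x]$ contains at most $K/\kappa$ of the endpoints. Also, $|\hat\mu_k(\lambda)|\le\min\{1,\pi/(\kappa k|\lambda|)\}$. Hence the remaining pairs contribute at most
$$\frac K\kappa\sum_{h\ge0}\min\Big(1,\frac{\pi}{\kappa2^h}\Big)\le\frac K\kappa\log\frac1\kappa\le K2^{r/2},$$
where we used $\kappa\ge2^{-\beta r}/(8B)$. This proves (\ref{nu}).

{\em Step 2: the clusters.} For $r_0\ge1$ let
$$\zeta_j=\pm\sum_{r\in\cR,\,r\le r_0}2^{-r/\alpha}\nu_r(-j),$$
with a single random sign. Then $(C*\zeta)(t)\to0$ as $t\to-\infty$, whereas
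$$|(C*\zeta)(0)|\ge\frac14\sum_{r\in\cR,\,r\le r_0}2^{r/\alpha'}\sigma_r.$$
This gives (b).

To prove (a), write $\xi^{\zeta,n}=\sum_r\chi^r$, where $\chi^r$ comes from $\nu_r$, and put $w=w_r=n2^{-r}$. For large $n$, (\ref{nu}) shows that the sum of $\chi^r$ over any interval is at most $2w^{1/\alpha}$ in absolute value, and that
$$E|\chi_0^r|\le2w^{1/\alpha-1},\qquad E\Big(\sum_ju_j\chi_j^r\Big)^2\le\frac{w^{2/\alpha}}n\|\hat\nu_r\|_\infty^2\sum_ju_j^2\le Kw^{2/\alpha-1}\sum_ju_j^2.$$
For the second moment we used the independence of the signs, averaged over $U$, and applied Parseval's identity. By H\"older's inequality, for $|u_j|\le1$ and $1\le p\le2$,
$$\Big\|\sum_{j=1}^mu_j\chi_j^r\Big\|_p\le Kw^{1/\alpha}(m/w)^{1/p}.$$
Given $p<\alpha$, we use this bound when $w\ge m$, and the bound with exponent $2$ when $w<m$. As $p<\alpha<2$, both geometric sums over $r$ are at most $K_pm^{1/\alpha}$. This is (I1).

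On $[0,m]$, the partial sums of $\chi^r$ satisfy $Ev_k\le2w^{1/\alpha}\min(k,m/w)$. The sum over $r$ is at most $Kk(m/k)^{1/\alpha}$, which gives (I2).

Finally, for $y>0$, the terms $\chi_0^r$ with $w\le y^\alpha$ have a sum bounded by $Ky$. The sum of the others has $L^1$-norm at most $Ky^{1-\alpha}$. Markov's inequality yields $\|\xi_0^{\zeta,n}\|_*\le K$. $\Box$

\vspace{3mm}

A martingale cannot choose the signs of its jumps to match the filter, as these clusters do. It can, however, choose their positions.

\begin{lemma}\label{adaptive}
Let $(k_i,l_i)_{i\le N}$ be a system of pairs, and put $D_i=\sum_{h<i}(l_h-k_h)$. Suppose that the values of $C$ on $[k_i,k_i+D_i]$ and those on $[l_i,l_i+D_i]$ lie on opposite sides of an open interval of length $\eta_i$. For any $x_1,\dots,x_N>0$ there is a martingale difference cluster whose non-zero entries are $\pm x_1,\dots,\pm x_N$, and whose response is at least $\frac12\sum_ix_i\eta_i$ with probability at least $1/2$.

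These clusters satisfy (a), provided that $x_i\le i^{-1/\alpha}$ if $\alpha<2$, and $\sum_ix_i^2\le1$ if $\alpha=2$.
\end{lemma}

\pf Let $m_i$ be the midpoint of the $i$-th separating interval. Name the points $k_i,l_i$ as $e_i(+1)$ and $e_i(-1)$, so that $C$ is larger at $e_i(+1)$. Let $s_1,\dots,s_N$ be independent symmetric signs, and put
$$t_i=\sum_{h>i}(e_h(s_h)-k_h),\qquad j_i=t_i-k_i,\qquad\zeta_{j_i}=x_is_i,$$
with $\zeta_j=0$ elsewhere. We have $j_N<\dots<j_1$, and $j_i$ depends only on the signs placed before it. Hence $\zeta$ is a martingale difference sequence.

Since $t_0-j_i\in[e_i(s_i),e_i(s_i)+D_i]$, we have $s_i(C_{t_0-j_i}-m_i)\ge\eta_i/2$. Therefore
$$(C*\zeta)(t_0)\ge\frac12\sum_ix_i\eta_i+\sum_ix_is_im_i.$$
The last sum is symmetric, and $(C*\zeta)(t)\to0$ as $t\to-\infty$. This gives the bound on the response. Multiplying $\zeta$ by one more independent sign makes it a cluster.

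The sequence $\xi^{\zeta,n}$ consists of martingale differences, and
$$P(|\xi_0^{\zeta,n}|>y)=n^{-1}\#\{i:n^{1/\alpha}x_i>y\}.$$
Under the stated conditions $\|\xi_0^{\zeta,n}\|_*\le K$, and (a) follows from Lemma \ref{moments}. $\Box$

\begin{proposition}\label{nec2}
If $q(C)>\alpha'$, there is an obstructive family of martingale difference clusters.
\end{proposition}

\pf Let $|c_k|\le B/k$ for $k\ge1$, with $B\ge1$, and fix $q\in(\alpha',q(C))$. There are arbitrarily small $\eta$ for which $C$ has at least $\eta^{-q}$ lacunary $\eta$-oscillations. Keep every $g$-th of them, where $g=\lceil\log_2(8B/\eta)\rceil$. We obtain $N\ge\eta^{-q}/g$ pairs with $l_{i-1}\le\eta k_i/(8B)$, and so $D_i\le2l_{i-1}\le\eta k_i/(4B)$.

Thus $C$ varies by at most $\eta/4$ on $[k_i,k_i+D_i]$ and on $[l_i,l_i+D_i]$. Lemma \ref{adaptive} applies with $\eta_i=\eta/2$ and $x_i=N^{-1/\alpha}$. The resulting bound on the response is $\eta N^{1/\alpha'}/4$, which tends to infinity as $\eta\to0$. $\Box$

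\begin{example}[The integral test for martingale differences]\label{tents}
{\rm Let $\sigma_i>0$ decrease to $0$. Put $C_k=0$ for $k<0$ and $C_k=1$ for $0\le k\le16$. For $i\ge1$, let $C$ equal $1$ on $[16^i,2\cdot16^i]$ and $1+\sigma_i$ on $[4\cdot16^i,8\cdot16^i]$, and interpolate linearly elsewhere. This is a causal filter with $c_k=O(1/k)$ and $A=1$. {\em For $\alpha<2$, (\ref{goal}) holds for all innovations satisfying (Z) and (M) if and only if $\sum_i\sigma_ii^{-1/\alpha}<\infty$.}

If the series diverges, apply Lemma \ref{adaptive} with $k_i=16^i$, $l_i=4\cdot16^i$, $\eta_i=\sigma_i$ and $x_i=i^{-1/\alpha}$, and let $N\to\infty$. Conversely, put $n(\eta)=\#\{i:\sigma_i>\eta\}$. Then
$$N_\eta(C)\le2+\frac2\eta\sum_{i\le n(\eta)}\sigma_i\le2+4\sum_{r\ge0}2^rn(2^r\eta).$$
Since $x\mapsto x^{1/\alpha'}$ is subadditive, the integral in (\ref{test}) is at most
$$K+K\int_0^\infty n(\eta)^{1/\alpha'}d\eta\le K+K\sum_i\sigma_ii^{-1/\alpha}.$$
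If this is finite, (V$^+$) holds and Theorem \ref{mart} applies.

For $\alpha=2$, taking $x_i$ proportional to $\sigma_i$ gives an obstructive family whenever $\sum_i\sigma_i^2=\infty$. Hence, for every $\alpha\in(1,2]$, the choice $\sigma_i=i^{-(1-1/\alpha)}$ proves the negative part of Theorem \ref{main}(iii).}
\end{example}

\begin{example}[The two classes of innovations differ]
{\rm Let $\alpha<2$ and $1-1/\alpha<\gamma\le\alpha-1$. Put $C_k=1+(\log k)^{-\gamma}\sin((\log k)^{1+\gamma})$ for $k\ge3$, and $C_k=0$ otherwise. Then $c_k=O(1/k)$ and $N_\eta(C)\ge K^{-1}\eta^{-1-1/\gamma}$ for small $\eta$, so (\ref{test}) fails. By Theorem \ref{main}, (\ref{goal}) holds for all innovations satisfying (Z) and (M), but not for all those satisfying (Z), (I1) and (I2).}
\end{example}

\begin{remark}\label{critical}
{\rm For martingale differences, we have no criterion which covers every filter with $q(C)=\alpha'$. The natural guess, namely (\ref{test}) with $L_\eta$ in place of $N_\eta$, is not sufficient, as the following construction shows.

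For $m=2,4,8,\dots$, let $\delta_m=16^{-m-1}$. Choose successively $M_m=[\delta_m^{-\alpha'}m^{-1/2}]$ blocks $[x,2x]$, each time with $\delta_mx$ an integer lying beyond all the previous blocks. In each block place $m$ consecutive bumps of height $\delta_m$. The $h$-th bump consists of a low plateau, a linear rise, a high plateau and a linear descent, each of length $16^h\delta_mx$. Let $C$ be $1_{[0,\infty)}$ plus all these bumps. Then $c_k=O(1/k)$ and $L_\eta(C)\le2\sum_{\delta_m>\eta}M_m$, so that
$$\int_0^1L_\eta(C)^{1/\alpha'}d\eta\le2\sum_mm^{-1/(2\alpha')}<\infty.$$
On the other hand, Lemma \ref{adaptive} applies to the left ends of the two plateaus of the $N=mM_m$ bumps of height $\delta_m$. With $x_i=N^{-1/\alpha}$, it gives a response of order at least $m^{1/(2\alpha')}$. Hence (\ref{goal}) fails for some martingale differences.}
\end{remark}

\appendix
\section{Two auxiliary lemmas}

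\begin{lemma}\label{cover}
In the setting of Theorem \ref{maximal}, let $0<\ve\le1$. There is a family $\cU$ of predictable sequences bounded by $1$, with $\log|\cU|\le K\ve^{-q}\log(2/\ve)$, such that on $\{V\le1\}$
$$\sup_{t\in\bZ}\ \min_{u\in\cU}\ \sum_{j=1}^n|u_j-G(t-j)|^pw_j\le K\ve^p.$$
The constant $K$ depends only on $q$ and $B$.
\end{lemma}

\pf By (\ref{kernel}), if $k,k'$ are both non-negative or both non-positive, then
\begin{equation}\label{lip}
|G(k)-G(k')|\le\frac{B|k-k'|}{1+|k|\wedge|k'|}.
\end{equation}
Put $L=1+L_\ve(G)\le2B\ve^{-q}$ and $m=\lceil L\ve^{-2}\rceil$.

{\em Step 1: a partition of the lags.} Starting from $k=1$, let $l$ be the least integer such that $v_1(G;[k,l])>\ve$. Call $[k,l)$ {\em flat} and $[l,2l)$ {\em short}, and start again from $k=2l$. If there is no such $l$, call $[k,\infty)$ flat and stop. Each completed step yields an $\ve$-oscillation in $[k,l]$, and these oscillations are lacunary. So $\bZ$ is the union of $(-\infty,0]$, at most $L$ flat intervals and at most $L-1$ short ones.

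In each short interval $[l,2l)$ choose at most $2/\ve$ integers, so that for every integer $k$ of that interval one of them lies in $[k,k+\ve l]$. Let $\cK$ be the set of all the chosen integers.

{\em Step 2: a partition of time.} Let $\tau_0=0$ and $\tau_m=n$. For $0<i<m$ define the stopping time
$$\tau_i=n\wedge\inf\{j:w_1+\dots+w_j\ge i/m\}.$$
Put $Q_i=(\tau_{i-1},\tau_i]$. Then $\{j\in Q_i\}\in\cF_{j-1}$, and on $\{V\le1\}$
\begin{equation}\label{cell}
\sum_{j\in Q_i\setminus\{\tau_i\}}w_j\le1/m.
\end{equation}

{\em Step 3: the family.} For $j\in Q_i$ we allow the following rules, whose parameters are deterministic:
\begin{itemize}
\item[(R1)] $u_j=x$, where $x\in\ve\bZ\cap[-1,1]$;
\item[(R2)] $u_j=G(\tau_h+k-j)$, where $h<i$ and $k\in\cK$;
\item[(R3)] $u_j=G(\tau_h-\lceil\rho(\tau_{h'}-\tau_h)\rceil-j)$, where $h<h'<i$ and $\rho\in\ve\bZ\cap[0,1/\ve]$.
\end{itemize}
A member of $\cU$ is obtained by splitting $\{1,\dots,m\}$ into at most $4L$ runs of consecutive indices, and assigning to each run one rule which is allowed for all its indices. It is predictable, because the stopping times used at time $j$ are at most $j-1$. There are at most $Km^2L\ve^{-2}$ rules. Hence $|\cU|\le(Km^3L\ve^{-2})^{4L}$, which gives the required bound on $\log|\cU|$.

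{\em Step 4: approximation.} Fix $t$ and a point of $\{V\le1\}$. Group the indices $i\in\{1,\dots,m\}$ according to the interval of Step 1 which contains $t-\tau_i$. Each group consists of consecutive indices. If $h$ is the first index of a group, then $t-j$ belongs to the corresponding interval for $j=\tau_h$ and for all $j$ in the later cells $Q_i$ of the group. We declare the points of $Q_h\setminus\{\tau_h\}$ exceptional. At the other points, we approximate $G(t-j)$ within $(B+1)\ve$ as follows.

For a flat interval, one rule (R1) suffices.

For a short interval $[l,2l)$, use (R1) on $Q_h$, with $x$ within $\ve$ of $G(t-\tau_h)$. On the later cells use (R2), with $t-\tau_h\le k\le t-\tau_h+\ve l$. The two arguments of $G$ are at least $l$ and differ by at most $\ve l$, so (\ref{lip}) applies.

For $(-\infty,0]$, put $D=\tau_h-t\ge0$, and let $h'$ be the first index such that $\Delta:=\tau_{h'}-\tau_h>\ve D$. On $Q_h,\dots,Q_{h'-1}$, or on the whole group if there is no such index, use (R1) with $x$ within $\ve$ of $G(-D)$. This is accurate by (\ref{lip}), since $t-j\in[-(1+\ve)D,-D]$. On $Q_{h'}$ use (R1) with $x$ within $\ve$ of $G(t-\tau_{h'})$, and declare $Q_{h'}\setminus\{\tau_{h'}\}$ exceptional as well. On the later cells use (R3), where $\rho$ is the largest multiple of $\ve$ not exceeding $D/\Delta$. Then $0\le D-\lceil\rho\Delta\rceil\le\ve\Delta$ and both arguments of $G$ are at most $-\Delta$, so (\ref{lip}) applies again.

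We have used at most $L+2(L-1)+3\le4L$ runs. The exceptional points lie in at most $2L+1$ cells, and the error there is at most $2$. By (\ref{cell}),
$$\sum_j|u_j-G(t-j)|^pw_j\le(B+1)^p\ve^p+\frac{4(2L+1)}m\le K\ve^p.\qquad\Box$$

\begin{lemma}\label{moments}
Assume (M), with filtration $(\cF_j)$. For $m\ge1$ put
$$\xi_j'=\xi_j1_{\{|\xi_j|\le a_m\}}-E(\xi_j1_{\{|\xi_j|\le a_m\}}\,|\,\cF_{j-1}),\qquad\xi_j''=\xi_j-\xi_j'.$$
Then $E|\xi_j'|^p\le Ka_m^p/m$ if $\alpha<p<2$ or $p=2$, and $E|\xi_j''|^p\le Ka_m^p/m$ if $1\le p<\alpha$. Moreover, (I1) and (I2) hold. The constants depend only on $p$, $(a_n)$ and the supremum in (M).
\end{lemma}

\pf By (M), $P(|\xi_0|>a_m)\le K/m$ and $E\xi_0^21_{\{|\xi_0|\le a_m\}}\le Ka_m^2/m$. Hence
\begin{align*}
E|\xi_0|^p1_{\{|\xi_0|>a_m\}}&\le K\sum_{r\ge0}\frac{a_{2^{r+1}m}^p}{2^rm}\le\frac{Ka_m^p}m&&(p<\alpha),\\
E|\xi_0|^p1_{\{|\xi_0|\le a_m\}}&\le a_1^p+K\sum_{2^r\le m}\frac{a_{2^{r+1}}^p}{2^r}\le\frac{Ka_m^p}m&&(p>\alpha).
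\end{align*}
Conditional centering costs at most a factor $2^p$, which proves the first assertion.

Both $\xi'$ and $\xi''$ are martingale difference sequences. For such sequences and $1\le p\le2$, we have $E|\sum\zeta_j|^p\le2\sum E|\zeta_j|^p$ by \cite{vBE}. Take $m=n$, and apply this inequality with exponent $2$ to $(u_j\xi_j')$ and with exponent $p<\alpha$ to $(u_j\xi_j'')$. This proves (I1).

For (I2) we use the stopping argument of \cite{Le}. Take $m=\lceil n/k\rceil$, so that $n/m\le k$, and let $T',T''$ be the partial sums of $\xi',\xi''$. Then
$$Ev_k(T'';[0,n])\le\sum_{j=1}^nE|\xi_j''|\le Kka_m.$$
Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $j>\tau_i$ such that $|T_j'-T_{\tau_i}'|>a_m$. The step function equal to $T_{\tau_i}'$ on $[\tau_i,\tau_{i+1})$ is within $a_m$ of $T'$, and its jumps exceed $a_m$ in absolute value. Therefore
$$v_k(T';[0,n])\le2ka_m+\frac1{a_m}\sum_i(T_{\tau_{i+1}\wedge n}'-T_{\tau_i\wedge n}')^2.$$
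The last sum has expectation $E(T_n')^2\le Kka_m^2$, and (I2) follows. $\Box$

\end{document}
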